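# Small field chaos in spin glasses: sharp large-field laws from the ultrametric tree and a parameter-free scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Replica Symmetry Breaking (RSB) theory, the effect of a field $H=h/(\beta\sqrt N)$ on the overlaps of a spin glass is fixed by the zero-field distribution $P(q)$. These predictions have been evaluated by sampling random trees, which becomes impractical at large $h$. We solve the large-$h$ regime. For any order parameter we find the Gaussian rates at which chaos overlaps and negative overlaps are suppressed; their ratio is exactly four. For continuous RSB we obtain full asymptotic equivalents, including a term of order $h^{2/3}$ in the exponent and the prefactor. The chaos overlap, multiplied by $(P(0)h)^{2/3}$, converges to a law that no longer depends on $P(q)$, and the susceptibility approaches its thermodynamic value as $h^{-4/3}$. We also prove a converse: the mean magnetization curve determines the order parameter, within a class that includes all piecewise analytic ones whose support contains the origin.

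---

A magnetic field of order $N^{-1/2}$ changes the weights of the equilibrium states of a spin glass and leaves their mutual overlaps unchanged. Aguilar-Janita *et al.* [1] showed that RSB theory predicts the resulting overlap distributions from $P(q)$ alone. They evaluated the predictions on randomly generated trees and found agreement with simulations on the Bethe lattice and in four dimensions.

That computation covers the onset of chaos. As $h$ grows, the dominant states come from ever deeper in the tail of the zero-field weights, and exponentially many leaves would be needed. Ref. [1] makes two quantitative remarks about the decay. It announces that the peak of the chaos distribution vanishes as $e^{-Ah^2}$, with no derivation or value of $A$. It also fits the negative peak roughly by $e^{-Ah^\delta}$, with $\delta\simeq1.1$–$1.3$.

Here we determine both distributions at large $h$, from overlaps of order $h^{-2/3}$ up to $q_{\rm EA}$. Throughout, $N\to\infty$ is taken first, and $h=\beta H\sqrt N$ includes the inverse temperature.

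### Strong vanishing fields

Two elementary cases show the mechanism. Write $Q=q_{\rm EA}$, and let $m$ be a centered Gaussian variable of variance $Q$.

If there is only one pair of states, the field multiplies the peak at $q=-Q$ by $\mathbb E\cosh^{-2}(hm)$. This decays as $1/h$, the probability that the pair is left nearly degenerate.

With one step of RSB, overlaps $0$ and $Q$, and Parisi parameter $x_M>0$, the factor becomes
$$\frac{\mathbb E\cosh^{x_M-2}(hm)}{\mathbb E\cosh^{x_M}(hm)}\asymp h^{-1}e^{-x_M^2Qh^2/2}.$$
The field now selects strongly magnetized states, and near degeneracy is a large deviation.

With continuous RSB, the cheapest way to obtain a degeneracy at level $q$ is to maintain it approximately along the whole branch from the root. We shall map this constraint onto a Brownian motion in a linear potential.

### Spin glasses

Field chaos has been studied by replica methods and by simulation [2]. In the window $H\sim N^{-1/2}$, one-step models were analyzed in [3]. The Burgers-type formalism of [4] was extended to full RSB in [5], where it gave the statistics of avalanches at small field increments. Our starting point, Eq. (8) below, belongs to this formalism, and a formulation by differential equations was also anticipated in [1]. Our contribution is its large-field solution.

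The Airy eigenvalue for Brownian motion in a linear potential goes back to Kac [6]. Tails with a cubic term and an Airy term occur in Brownian motion with parabolic drift and in Burgers turbulence [7]. A slowly varying Airy operator was used for branching Brownian motion in [8].

For the Sherrington-Kirkpatrick (SK) model, recent preprints establish the zero-field tree and the regularity of $P(q)$ [9–11]. They allow us to apply our results to that model without assuming RSB.

### Broken Replica Symmetry theory

Let $\mu$ be the zero-field law of $|q|$, and let $P$ be its density where one exists. Set
$$x(q)=\mu([0,q]),\qquad Q=\max\operatorname{supp}\mu,\qquad x_M=\mu([0,Q)).$$
Pairs of opposite states are labeled by $\alpha$. Their weights $w_\alpha$ and overlaps $q_{\alpha\gamma}\ge0$ form the Ruelle cascade of $\mu$ [12]. The magnetizations $m_\alpha$ are centered Gaussians with covariance $q_{\alpha\gamma}$. In the field, the normalized weights are $w_\alpha(h)\propto w_\alpha\cosh(hm_\alpha)$.

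The two ratios studied in [1] are defined by
$$R_C(q;h)\,\mu(dq)=\overline{\sum_{\alpha,\gamma}w_\alpha w_\gamma(h)\,\delta_{q_{\alpha\gamma}}(dq)},$$
$$R_-(q;h)\,\mu(dq)=\overline{\sum_{\alpha,\gamma}w_\alpha(h)w_\gamma(h)\,[1-\tanh(hm_\alpha)\tanh(hm_\gamma)]\,\delta_{q_{\alpha\gamma}}(dq)}.$$
The first describes one replica at zero field and one in the field. The second, called $R(-q;h)$ in [1], describes negative overlaps when both replicas are in the field. Positive overlaps have ratio $2-R_-$. We use the versions of the ratios given by Eq. (8), which are defined for every $q\le Q$.

The mean magnetization [1] can be written as
$$\frac{m(h)}h=\chi+\int q\,R_-(q;h)\,\mu(dq),\qquad \chi=1-\int q\,\mu(dq).\tag{1}$$

### Results

The leading decay requires no regularity of $\mu$.

**Theorem 1.** *Let $0<q\le Q$ and $x(q)>0$. For $h\ge h_0$, both quantities*
$$R_C(q;h)\exp\Big(\frac{h^2}8\int_0^qx(s)^2ds\Big),\qquad R_-(q;h)\exp\Big(\frac{h^2}2\int_0^qx(s)^2ds\Big)$$
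*lie between $e^{-Ch^{2/3}}$ and $C$. The constants $C$ and $h_0$ depend only on $q$ and on a positive lower bound for $x(q)$.*

In our units the constant left open in [1] is therefore $A=\frac18\int_0^Qx^2$. The asymptotic exponent of the negative peak is $\delta=2$.

To describe the small overlaps, consider the equation
$$\partial_t\phi+\tfrac12\big(\phi_{yy}+t\,\phi_y^2\big)=0,\qquad t\ge0.\tag{2}$$
Solve it backward from time $T$, with terminal data $|y|-T^2/4$ or $(\Lambda+|y|-T^2/4)_+$. We show that the solutions converge as $T\to\infty$, and we call the limits $\phi^-$ and $\phi^C$. For each of them, let $dy_t=t\,\phi_y(t,y_t)\,dt+dB_t$ with $y_0=0$, and define
$$\rho_-(t)=\mathbb E\big[1-\phi^-_y(t,y_t)^2\big],\qquad \rho_C(t)=\int d\Lambda\;\mathbb E\big[\phi^C_\Lambda(1-\phi^C_\Lambda)(t,y_t)\big].$$
These two functions contain no parameter.

**Theorem 2.** *Suppose that near $0$ the measure $\mu$ has a continuous density, with $a=P(0)>0$. Put $\epsilon=(ah)^{-2/3}$. As $h\to\infty$, for every $t>0$,*
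$$a\epsilon\,R_C(\epsilon t;h)\to\rho_C(t),\qquad R_-(\epsilon t;h)\to\rho_-(t).$$
*The rescaled chaos overlap $|q|/\epsilon$ converges in law, with all its moments, to the probability density $\rho_C$. For two replicas in the field,*
$$\mathrm{Prob}(q<0)\sim\frac{a^{1/3}}{2h^{2/3}}\int_0^\infty\rho_-\,dt,\qquad \frac{m(h)}h-\chi\sim\frac1{a^{1/3}h^{4/3}}\int_0^\infty t\rho_-\,dt.\tag{3}$$

Our main result covers all larger overlaps. Let $-\kappa=-1.01879\ldots$ be the first zero of $\mathrm{Ai}'$. Define
$$S(q;h)=\frac{h^2}8\int_0^qx(s)^2\,ds+\frac\kappa2\,h^{2/3}\int_0^qP(s)^{2/3}\,ds,$$
$$b(q)=\frac\pi{x(q)}\quad(q<Q),\qquad b(Q)=\frac{\Gamma(1-x_M/2)^2}{\Gamma(2-x_M)}.$$

**Theorem 3.** *Let $\mu=P(s)\,ds+(1-x_M)\delta_Q$, with $P$ Lipschitz on $[0,Q]$ and $P(0)>0$. Let $0<q\le Q$ and $h\to\infty$.*

*(a) If $P>0$ on $[0,q]$, then*
$$R_C(q;h)\sim K_C\;b(q)\Big(\frac{P(q)}{P(0)}\Big)^{1/6}e^{-S(q;h)},\tag{4}$$
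$$R_-(q;h)\sim K_-\;b(q)\,\frac{\big(P(0)P(q)\big)^{1/6}}{h^{2/3}}\;e^{-S(q;2h)}.\tag{5}$$
*The constants $K_C,K_-\in(0,\infty)$, given by Eq. (21), do not depend on $\mu$ or $q$. Both formulas remain valid if $q\to0$ with $qh^{2/3}\to\infty$. Consequently, as $t\to\infty$,*
$$\rho_C(t)\sim\frac{\pi K_C}t\,e^{-t^3/24-\kappa t/2},\qquad \rho_-(t)\sim\frac{\pi K_-}t\,e^{-t^3/6-2^{-1/3}\kappa t}.$$

*(b) Even if $P$ has zeros, $\log R_C=-S(q;h)+o(h^{2/3})$ and $\log R_-=-S(q;2h)+o(h^{2/3})$.*

Different levels of the tree are suppressed at different rates. This makes it possible to invert the prediction $P(q)\mapsto m(h)$.

**Theorem 4.** *Let $x_0\ne x_1$ be order parameters that are positive on $(0,1]$, and let $q_*=\inf\{q:x_0(q)\neq x_1(q)\}$. Suppose that $x_1-x_0$ does not change sign on some interval $(q_*,q_*+\delta)$. Then the curves $m_0(h)$ and $m_1(h)$ are different. More precisely, $D(h)=\int_0^h(m_1-m_0)-\frac{h^2}2(\chi_1-\chi_0)$ satisfies*
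$$\lim_{h\to\infty}h^{-2}\log|D(h)|=-\frac12\int_0^{q_*}x_0(s)^2\,ds.$$

The sign condition holds for any two order parameters made of finitely many pieces, each analytic up to its endpoints. In particular, it holds for any two finite-step ones.

For the SK model, Theorems 1, 2 and 3(b) describe the $N\to\infty$ limit at every $0<T<T_c$. Theorem 3(a) applies on every interval $[0,q]$ where $P$ does not vanish, and such intervals exist (see the SI).

## Discussion

At large $h$ the predictions become more universal than those of [1]. The bulk of the chaos distribution and the correction to the susceptibility depend on the single number $P(0)$. The rest of $P(q)$ appears at leading order only in the exponentially small tails.

The tails give a test of RSB that needs no fit of $P(q)$. Dividing (5) by (4) at twice the field gives
$$\frac{R_-(q;h)}{R_C(q;2h)}\sim\frac{K_-}{K_C}\,P(0)^{1/3}h^{-2/3}.$$
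The right-hand side is independent of $q$, even at $q=q_{\rm EA}$.

Two further remarks are heuristic. First, $S$ mixes the powers $h^{2/3}$ and $h^2$, which may explain the intermediate exponents fitted in [1]. Second, the SK susceptibility at small fixed $H$ has a negative correction of order $H^{4/3}$ [11]. It is comparable with (3) when $h\sim N^{1/4}$, so we expect (3) to apply in finite systems for $1\ll h\ll N^{1/4}$.

We have not proved finite-size estimates, and we have not evaluated the universal functions or constants numerically. For the Bethe lattice and in finite dimension our results, like those of [1], are consequences of the RSB description.

## Methods

### The diffusion on the tree

For a smooth $f$ with $|f'|\le1$ and bounded higher derivatives, consider
$$\mathcal L\Phi:=\partial_s\Phi+\frac{h^2}2\big(\Phi_{zz}+x(s)\Phi_z^2\big)=0,\qquad\Phi(Q,\cdot)=f,\tag{6}$$
$$dz_s=h^2x(s)\,\Phi_z(s,z_s)\,ds+h\,dB_s,\qquad z_0=0.\tag{7}$$
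We use two standard facts.

* **Reweighting [12, 13].** One has $\Phi(0,0)=\overline{\log\sum_\alpha w_\alpha e^{f(hm_\alpha)}}$. Two states drawn with weights proportional to $w_\alpha e^{f(hm_\alpha)}$ have overlap law $\mu$. Given their overlap $q$, the pair $(hm_\alpha,hm_\gamma)$ has the law of the endpoints of two copies of (7) that coincide until time $q$ and then evolve independently.
* **Comparison [14].** The solution has $|\Phi_z|\le1$, increases with $f$ and $x$, and lies below supersolutions. It inherits the joint convexity of $f$ in $z$ and a parameter. Two solutions differ by at most $\|f_1-f_2\|_\infty+\frac{h^2}2\int|x_1-x_2|$. These statements extend to all 1-Lipschitz data and bounded coefficients $x\ge0$.

Put $X(s)=\frac{h^2}2\int_0^sx$. The three *lines*
$$\ell_0=0,\qquad\ell_\pm=\lambda\pm z-X(s)$$
solve $\mathcal L\ell=0$. We treat two cases together.

* Case $(-)$: $\lambda=0$ and $f=\log(e^{\ell_+}+e^{\ell_-})$ at $s=Q$. We denote this solution by $\Phi^-$ when necessary.
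* Case $(C)$: $f=\log(1+e^{\ell_+}+e^{\ell_-})$ at $s=Q$. We write $p=\partial_\lambda\Phi$.

The generator $\mathcal A=\partial_s+\frac{h^2}2\partial_z^2+h^2x\Phi_z\partial_z$ annihilates $\Phi_z$ and $p$, so both are martingales along (7). We claim that
$$R_-(q;h)=\mathbb E\big[1-\Phi_z(q,z_q)^2\big],\qquad R_C(q;h)=\int d\lambda\;\mathbb E\big[p(1-p)(q,z_q)\big].\tag{8}$$
The first formula is immediate from the reweighting property.

For the second, put $r=2e^{\lambda-X(Q)}$ and $Y=\sum_\gamma w_\gamma\cosh(hm_\gamma)$, and let $p_\alpha=p(Q,hm_\alpha)$. Multiply the reweighted probability of the pair $(\alpha,\gamma)$ by $(1-p_\alpha)p_\gamma$. The result is
$$w_\alpha w_\gamma\cosh(hm_\gamma)\,\frac r{(1+rY)^2},$$
whose integral over $\lambda$ is $w_\alpha w_\gamma(h)$. Conditioning on $z_q$ proves (8). By Jensen's inequality, both ratios are nonincreasing in $q$.

### An envelope bound

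**Lemma 1.** *Let $\Phi_1,\dots,\Phi_n$ solve $\mathcal L\Phi_j=0$ with $|\partial_z\Phi_j|\le1$, and let $\Phi$ have terminal data $\log\sum_je^{\Phi_j}$. For $0<c\le1$,*
$$\max_j\Phi_j\le\Phi\le\frac1c\log\sum_je^{c\Phi_j}+\frac{h^2}2\int_s^Q(c-x)_+.\tag{9}$$

*Proof.* The lower bound follows from comparison. For $L_c=c^{-1}\log\sum_je^{c\Phi_j}$, differentiation gives
$$\mathcal LL_c=\frac{h^2}2(c-x)\operatorname{Var}(\partial_z\Phi_j),$$
where $j$ has weight proportional to $e^{c\Phi_j}$. The variance is at most one, and $L_c\ge L_1$. Hence the right side of (9) is a supersolution. ∎

The integral in (9) vanishes for $c=x(s)$.

### A Brownian motion attached to a shock

Put $k=2$ and $\ell'=\ell_-$ in case $(-)$. Put $k=1$ and $\ell'=\ell_0$ in case $(C)$. Define
$$Z=\ell_+-\ell',\qquad\Psi=\Phi-\tfrac12(\ell_++\ell')\ \ge\ |Z|/2.$$
The two lines cross at $Z=0$, the position of the Burgers shock. In case $(C)$ the third line is $\ell_-=2\lambda-2X(s)-Z$.

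Take as reference process $dz=h^2x\,(1-k/2)\,ds+h\,dB$. Under it $Z_s=Z_0+khB_s$, and Itô's formula with (6) gives
$$d\Psi=h\Psi_z\,dB+\frac{h^2x}2\Big(\frac{k^2}4-\Psi_z^2\Big)ds.$$
The drift in (7) exceeds the reference drift by $h^2x\Psi_z$. Its Girsanov density up to time $q$ is therefore
$$\exp\Big(\int_0^qx\,d\Psi-\frac{k^2h^2}8\int_0^qx^2\Big).$$
Since $\int_0^qx\,d\Psi=\int_{[0,q)}(\Psi_q-\Psi_s)\,\mu(ds)$, we obtain for $q>0$ the exact formula
$$R(q;h)=e^{-\frac{k^2h^2}8\int_0^qx^2}\int\nu(dZ_0)\;\mathbb E_{Z_0}\Big[e^{-\int_{[0,q)}\Psi(s,Z_s)\,\mu(ds)}\;G(Z_q)\Big],\tag{10}$$
where $G=\omega\,e^{\mu([0,q))\Psi(q,\cdot)}$, and $\nu$ and $\omega$ are as follows.

* In case $(-)$, $\nu=\delta_0$ and $\omega=1-\Phi_z^2$.
* In case $(C)$, $Z_0=\lambda$, $\nu$ is Lebesgue measure, and $\omega=2p(1-p)\mathbf 1_{z>0}$. Here we used the symmetry $z\to-z$. The functions $\Psi$ and $G$ also depend on $Z_0$.

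The Gaussian rate is now explicit. The Airy term will come from the potential $|Z|/2$.

**Lemma 2.** *If $c=x(q)>0$, then at time $q$, with an absolute constant $C$,*
$$\omega\le Ce^{-c|Z|},\qquad G\le Ce^{-c|Z|/2}.\tag{11}$$

*Proof.* A nonnegative convex function $F$ satisfies $\pm F'(u)\le cF(u\pm1/c)$.

In case $(-)$ we have $Z=2z$, and (9) gives $0\le\Psi-z\le e^{-2cz}/c$. Hence $1-\Phi_z\le e^{2-cZ}$. Symmetry gives the bound on $\omega$.

In case $(C)$, apply (9) to the two solutions $0$ and $\Phi^*=\lambda+\Phi^-$. This gives
$$0\le\Phi\le e^{c\Phi^*}/c,\qquad0\le\Phi-\Phi^*\le e^{-c\Phi^*}/c.$$
Convexity in $\lambda$ yields $p\le e^{1+c\Phi^*}$ and $1-p\le e^{1-c\Phi^*}$. For $z>0$, (9) also gives $0\le\Phi^*-Z\le(\log2)/c$. The bound on $\omega$ follows.

In both cases $0\le\Psi\le|Z|/2+(\log3)/c$ wherever $\omega\ne0$. Since $\mu([0,q))\le c$, this bounds $G$. ∎

---

# SUPPORTING INFORMATION

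Below, $C$ denotes a positive constant, independent of $h$, that may change from line to line.

## SI: The Gaussian rates (Theorem 1)

**Upper bounds.** Insert $\Psi\ge0$ and (11) into (10). Lebesgue measure is invariant for Brownian motion, so
$$R_-\le Ce^{-\frac{h^2}2\int_0^qx^2},\qquad R_C\le\frac C{x(q)}\,e^{-\frac{h^2}8\int_0^qx^2},\tag{12}$$
with an absolute constant $C$.

**Lower bounds.** We first locate some mass of $\omega$. Differentiating (6) gives
$$\mathcal A(1-\Phi_z^2-\Phi_{zz})=-h^2(1-x)\Phi_{zz}^2,\qquad\mathcal A\big(p(1-p)-p_\lambda\big)=-h^2(1-x)p_z^2.$$
The first function vanishes at $s=Q$ in case $(-)$, and the second does so in case $(C)$. Hence $1-\Phi_z^2\ge\Phi_{zz}$ and $p(1-p)\ge p_\lambda$, respectively.

It follows that $\int\omega\,dZ\ge2$. In case $(C)$ this integral is taken by varying $\lambda$ at any fixed $z>0$. By (11), the region $|Z|\le L$ contributes at least $1$, for some $L$ depending only on a lower bound for $x(q)$.

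In case $(C)$, the map $(\lambda,z)\mapsto(Z_0,Z_q)=(\lambda,\lambda+z-X(q))$ has unit Jacobian, and we restrict to $X(q)<z<X(q)+1$. Since $G\ge\omega$, in both cases
$$\iint_{|Z_0|,|Z_q|\le L+1}G\;dZ_q\,\nu(dZ_0)\ge1.$$

Now keep only the paths with $\sup_s|Z_s|\le h^{2/3}$. For large $h$ the lowest mode dominates the Dirichlet heat kernel on this interval. The kernel between the endpoints above is then at least
$$\tfrac12h^{-2/3}\exp\big(-\pi^2k^2q\,h^{2/3}/8\big).$$
Along these paths, (9) with $c=x(s)$ and with $c=1/h$ gives
$$\Psi\le Ch^{2/3}+\min\{(\log3)/x(s),\,2h\}.$$
Since $\mu\{s:x(s)\le u\}\le u$, the last term has $\mu$-integral $O(\log h)$. The integral in (10) is thus at least $e^{-Ch^{2/3}}$. ∎

## SI: The scaling limit (Theorem 2)

Introduce the variables
$$t=s/\epsilon,\qquad(y,\Lambda,\zeta,\hat\Phi,\hat\Psi,\hat\ell_j)=a\epsilon\,(z,\lambda,Z,\Phi,\Psi,\ell_j),\qquad\hat x(t)=\frac{x(\epsilon t)}{a\epsilon}.$$
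Because $a^2h^2\epsilon^3=1$, Eqs. (6) and (7) keep their form, with $h$ replaced by $1$ and $x$ by $\hat x$. The lines become $0$ and $\Lambda\pm y-\frac12\int_0^t\hat x$. We have $\hat x(t)\to t$ locally uniformly, and $\hat x(t)\ge t/C$ for all $t\le Q/\epsilon$. Let $\hat R$ stand for $R_-$ or $a\epsilon R_C$.

**Convergence of the solution.** Let $\phi^T$ be the solution of (2) started at time $T$. By (9),
$$0\le\hat\Phi(T)-\max_j\hat\ell_j(T)\le(\log3)/\hat x(T).$$
Comparison then gives
$$\sup_{t\le T,\,y,\,\Lambda}|\hat\Phi-\phi^T|\le\frac{\log3}{\hat x(T)}+\int_0^T|\hat x(t)-t|\,dt.$$
The right side tends to $(\log3)/T$ as $h\to\infty$. Hence $\phi^T$ is Cauchy as $T\to\infty$, and $\hat\Phi$ converges to the same limit $\phi$. The convergence is uniform in $(y,\Lambda)$ on bounded time intervals.

**Convergence of the ratios.** By convexity, the first derivatives in $y$ and $\Lambda$ converge almost everywhere. The drifts are bounded on bounded time intervals, so the Girsanov densities of the diffusions with respect to Wiener measure converge in $L^1$. The expectations in (8) therefore converge, for almost every $\Lambda$ in case $(C)$.

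Formula (10) also holds before integration over $\lambda$. With (11), it bounds the integrand by $C\,\mathbb Ee^{-t|\Lambda+B_t|/C}$, which is integrable in $\Lambda$. Thus $\hat R(\epsilon t)\to\rho(t)$ for every $t>0$.

**Uniform integrability.** Clearly $R_-\le1$. In case $(C)$, work at $s=z=0$ and let $\lambda_0$ be the zero of $\Phi^*$. Since $\Phi\ge\max(0,\Phi^*)$,
$$R_C(q)\le R_C(0)\le\int_{-\infty}^{\lambda_0}p\,d\lambda+\int_{\lambda_0}^\infty(1-p)\,d\lambda\le2\Phi|_{\lambda_0}.$$
Eq. (9) with $c=a\epsilon$ gives $a\epsilon\,\Phi|_{\lambda_0}\le\log2+\frac12\int(1-\hat x)_+dt\le C$. Combining this with (12), we get
$$\hat R(\epsilon t)\le Ce^{-t^3/C},\qquad0\le t\le Q/\epsilon.$$
Overlaps outside a fixed neighborhood of $0$ therefore contribute an exponentially small amount. Dominated convergence inside that neighborhood gives
$$\frac1{a\epsilon}\int\varphi(q/\epsilon)\,\hat R(q)\,\mu(dq)\to\int_0^\infty\varphi\,\rho\,dt$$
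for every measurable $\varphi$ of polynomial growth.

Case $(C)$ proves the statement on the chaos overlap, with $\varphi=1$ giving $\int\rho_C=1$. Case $(-)$ proves (3), by (1) and $\mathrm{Prob}(q<0)=\frac12\int R_-\,d\mu$. ∎

## SI: The Airy term and the prefactor (Theorem 3)

We first prove (a), treating fixed $q$ and $q\to0$ together. Put $\tau=q/\epsilon\to\infty$ and $\varpi(t)=P(\epsilon t)/a$. On $[0,\tau]$ we have $1/C\le\varpi\le C$ and $|\dot\varpi|\le C\epsilon$.

In (10), the process becomes $\zeta_t=\zeta_0+kB_t$. The exponent inside the expectation becomes $-\int_0^\tau\varpi\,(|\zeta|/2+V)\,dt$, where
$$V=\hat\Psi-|\zeta|/2\ge0.$$

### The linear potential

The operator $H_t=-\frac{k^2}2\partial_\zeta^2+\frac{\varpi(t)}2|\zeta|$ has spectral gap at least $1/C$. Its ground state is
$$E_t=\frac\kappa2(k\varpi)^{2/3},\qquad\psi_t(\zeta)=\varpi^{1/6}\psi(\varpi^{1/3}\zeta),$$
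where $\psi(\zeta)\propto\mathrm{Ai}(k^{-2/3}|\zeta|-\kappa)$ has unit $L^2$ norm. Note that
$$\frac{k^2h^2}8\int_0^qx^2+\int_0^\tau E_t\,dt=S(q;kh).$$

Let $U(t',\zeta';t,\zeta)$ be the kernel of $\partial_tf=-(H_t-E_t)f$. This evolution is a contraction in $L^2$. Let $U^V\le U$ be the kernel with the extra potential $\varpi V$. Set $c=x(q)$ and $\hat c=c/(a\epsilon)\to\infty$. With $u=cZ_q$, Eq. (10) reads
$$\hat R=\frac{e^{-S(q;kh)}}{\hat c}\int\nu(d\zeta_0)\int du\;U^V(0,\zeta_0;\tau,u/\hat c)\;G(u/c).\tag{13}$$

We need two properties of $U$. The first is that, for some $\eta>0$,
$$U(t',\zeta';t,\zeta)\le Ce^{-2\eta(|\zeta|+|\zeta'|)},\qquad t-t'\ge1.\tag{14}$$
For $1\le t-t'\le2$, use the Feynman-Kac formula and $\int|\zeta|\ge|\int\zeta|$. The heat kernel gives Gaussian decay in $\zeta-\zeta'$. The integral of the bridge is Gaussian, with mean $(t-t')(\zeta+\zeta')/2$ and bounded variance, which gives exponential decay in $\zeta+\zeta'$. For longer intervals, apply this bound to the first and last unit of time, and use the contraction property in between.

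The second property is adiabatic. If $f_t$ evolves from $f_T\in L^2$ and $\tau\ge T+1$, then
$$\big\|f_\tau-\langle f_T,\psi_T\rangle\psi_\tau\big\|_\infty\le C\big(\epsilon+e^{-(\tau-T)/C}\big)\|f_T\|_2.\tag{15}$$
To prove it, take $\|f_T\|_2=1$ and write $f_t=A_t\psi_t+r_t$ with $r_t\perp\psi_t$. We have $|A_t|\le1$, $\langle\dot\psi_t,\psi_t\rangle=0$, and $\|\dot\psi_t\|_2+\|\dot\psi_t\|_\infty\le C\epsilon$. Therefore
$$\dot A_t=\langle\dot\psi_t,r_t\rangle,\qquad\frac d{dt}\|r_t\|_2\le-\frac1C\|r_t\|_2+C\epsilon.$$
It follows that $\|r_t\|_2\le e^{-(t-T)/C}+C\epsilon$ and $|A_t-A_T|\le C\epsilon(1+\epsilon\tau)\le C\epsilon$.

Use these estimates at time $\tau-1$. By (14), the last unit of time maps $L^2$ boundedly into $L^\infty$. By Duhamel's formula, it maps $\psi_{\tau-1}$ to $\psi_\tau+O(\epsilon)$ in $L^\infty$. This proves (15).

### The contribution of the root

Fix $\zeta_0$; constants in this subsection may depend on it. Eq. (9) gives
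$$V\le\frac{e^{-\hat x|\zeta|}}{\hat x}+\frac1{\hat x}\log\big(1+e^{\hat x\hat\ell_-}\big),\qquad\hat\ell_-=2\zeta_0-\zeta-\int_0^t\hat x.$$
The second term is present only in case $(C)$. It is at most $e^{\eta\hat\ell_-}/\eta$ once $\hat x\ge\eta$. Hence, for $t$ larger than a constant,
$$V(t,\zeta)\le\frac Ct\,e^{-t|\zeta|/C}+Ce^{\eta|\zeta|-t^2/C}.\tag{16}$$

Fix a large $T$. Since $1-e^{-v}\le v$, deleting $V$ on $[T,\tau]$ changes $U^V(0,\zeta_0;\tau,\zeta)$ by at most
$$C\int_T^\tau dt\int d\zeta'\;U(0,\zeta_0;t,\zeta')\,V(t,\zeta')\,U(t,\zeta';\tau,\zeta)\le\frac CT.\tag{17}$$
Indeed, for $t\le\tau-1$ the inner integral is $O(t^{-2})$, by (14) and (16). For $t>\tau-1$, the product of the first two factors is $O(1/\tau)$, and the third has bounded integral.

After this deletion, apply (15) to $f_T=U^V(0,\zeta_0;T,\cdot)$, which is bounded in $L^2$ by (14). On $[0,T]$ we have $\varpi\to1$. By the previous section, $V$ converges there to a function $V_\infty\ge0$ determined by $\phi$ alone. Bounded convergence in the Feynman-Kac formula, followed by the ground-state transformation, gives
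$$\langle f_T,\psi_T\rangle\to\psi(\zeta_0)\,\mathbb E^*_{\zeta_0}\,e^{-\int_0^TV_\infty(t,\zeta_t)dt}.$$
Here $\mathbb E^*$ refers to the diffusion $d\zeta=k^2(\log\psi)'(\zeta)\,dt+k\,dB$. As $T\to\infty$, this limit decreases to
$$W(\zeta_0)=\psi(\zeta_0)\,\mathbb E^*_{\zeta_0}\,e^{-\int_0^\infty V_\infty(t,\zeta_t)dt}.\tag{18}$$

The bounds (14) and (16) also hold with $\varpi\equiv1$ and $V_\infty$. They show that $\mathbb E^*\int_T^\infty V_\infty\,dt<\infty$. The integral in (18) is thus almost surely finite, and $0<W\le\psi$.

Letting first $h\to\infty$ and then $T\to\infty$, and using (17), we obtain for fixed $\zeta_0$ and $u$
$$\varpi(\tau)^{-1/6}\,U^V(0,\zeta_0;\tau,u/\hat c)\to\psi(0)\,W(\zeta_0).\tag{19}$$

### The profile of the shock

We claim that, at time $q$,
$$\sup_{z,\lambda}\Big|\,c\Phi-\log\sum_je^{c\ell_j}\Big|\to0.\tag{20}$$
For $q=Q$ we have $c=1$, and the difference is zero. For $q<Q$ it is nonpositive by (9), so only a lower bound is needed.

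Put $\delta=\epsilon\tau^{-3/2}$ and $Y_j=\exp[c\,\ell_j(q+\delta,z+hB_\delta)]$. On $[q,q+\delta]$, lower the coefficient $x$ to $c$ and the terminal data to $\max_j\ell_j$. Comparison and the Cole-Hopf formula give
$$e^{c\Phi(q,z)}\ge\mathbb E\max_jY_j\ge\sum_j\mathbb EY_j-\sum_{i<j}\mathbb E\sqrt{Y_iY_j}.$$
Since $x$ is Lipschitz on this interval, Gaussian integration yields
$$\mathbb EY_j=e^{c\ell_j(q,z)+O(ch^2\delta^2)},\qquad\mathbb E\sqrt{Y_iY_j}\le e^{-c^2h^2\delta/8}\sqrt{\mathbb EY_i\,\mathbb EY_j}.$$
Now $c\asymp\epsilon\tau$ and $h^2\asymp\epsilon^{-3}$. Thus $ch^2\delta^2\asymp\tau^{-2}$ and $c^2h^2\delta\asymp\tau^{1/2}$, which proves (20).

In the variables $(cz,c\lambda)$, the first function in (20) is convex and the second has bounded second derivatives. The difference of their gradients therefore also tends to zero uniformly.

In case $(C)$, at fixed $\zeta_0$ and $u$, we have $c\ell_-=\hat c\,(2\zeta_0-\int_0^\tau\hat x)-u\to-\infty$. The third line drops out, and eventually $z>0$. In both cases,
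$$e^{c\Psi}\to2\cosh\frac u2,\qquad\omega\to\frac{2k}{(2\cosh\frac u2)^2},\qquad G(u/c)\to2k\Big(2\cosh\frac u2\Big)^{\theta-2},$$
where $\theta=1$ for $q<Q$ and $\theta=x_M$ for $q=Q$. The integral of the last limit over $u$ is
$$2k\,\frac{\Gamma(1-\theta/2)^2}{\Gamma(2-\theta)}=2k\,c\,b(q).$$

### Conclusion of the proof

By (11) and (14), the integrand of (13) is dominated by $Ce^{-2\eta|\zeta_0|-|u|/2}$. Eq. (19) and the limit of $G$ then give
$$\hat R\sim K\,a\epsilon\,b(q)\Big(\frac{P(q)}a\Big)^{1/6}e^{-S(q;kh)},\qquad K=2k\,\psi(0)\int W\,d\nu.\tag{21}$$
This is (4) for $k=1$ and (5) for $k=2$. The constant $K$ involves only $\phi$ and the Airy function.

For the tails of $\rho$, take any sequence $t_n\to\infty$. Apply (21) at $q=\epsilon t_n$, with $h_n$ growing so fast that the errors in Theorem 2, and in replacing $P$ by $a$, are negligible. Then $a\epsilon\,b\sim\pi/t_n$ and $S=k^2t_n^3/24+\kappa k^{2/3}t_n/2+o(1)$, as required.

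For the upper bound in (b), drop $V$ in (13). Since $P(0)>0$, (14) holds on the first unit of time and gives a function of bounded $L^2$ norm. The later evolution is a contraction, because $H_t\ge E_t$ also where $\varpi=0$. With (11), this gives $\hat R\le Ce^{-S(q;kh)}$.

For the lower bound, fix $\sigma>0$ and replace $\mu(ds)$ by $(P(s)+\sigma s)\,ds$ in the integral $\int\Psi\,d\mu$ in (10). Keep $\Psi$ and $G$ unchanged. This can only decrease the expectation. The estimates on $V$ and $G$ used only $P(0)>0$ and the regularity of $P$, so the proof of (a) applies with the new, positive $\varpi$. It gives (21) with $P(s)+\sigma s$ in the Airy term and in the factor $P(q)^{1/6}$. Letting $\sigma\to0$ proves (b). ∎

## SI: The magnetization curve (Theorem 4)

The proof of Theorem 1 is unchanged if (6) is started at time $1$, with $x=1$ on $[Q,1]$. We use this convention for all the order parameters $x_\theta=(1-\theta)x_0+\theta x_1$.

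With terminal data $\log\cosh z$ at time $1$, the solution at the origin is
$$F(h)=\frac{h^2}2(1-Q)+\overline{\log\sum_\alpha w_\alpha\cosh(hm_\alpha)}=\int_0^hm.$$
Differentiating (6) in $\theta$ gives $\mathcal A\,\partial_\theta\Phi=-\frac{h^2}2(x_1-x_0)\Phi_z^2$. Using (8) and $\chi=\int_0^1x$, we obtain
$$D(h)=-\frac{h^2}2\int_0^1d\theta\int_0^1(x_1-x_0)(s)\,R_-^\theta(s;h)\,ds.$$

Exchanging the labels if necessary, assume $x_1\ge x_0$ on $(q_*,q'')$, where $q''\le1$. Take $q'\in(q_*,q'')$. By right continuity, $I=\int_{q_*}^{q'}(x_1-x_0)>0$. Since $R_-^\theta$ is nonincreasing,
$$I\,R_-^\theta(q')-R_-^\theta(q'')\le\int_0^1(x_1-x_0)R_-^\theta\,ds\le R_-^\theta(q_*).$$
Theorem 1 holds uniformly in $\theta$ and gives $R_-^\theta(q'')/R_-^\theta(q')\to0$. Hence $D(h)<0$ for large $h$. Applying Theorem 1 to both sides and letting $q'\downarrow q_*$ gives the stated limit. If $q_*=0$, the upper bound is simply $R_-\le1$.

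Finally, (12) shows that $D=o(h^2)$. If $m_0\equiv m_1$, this would force $\chi_0=\chi_1$ and hence $D\equiv0$, a contradiction. ∎

## SI: The Sherrington-Kirkpatrick model

We use the following results for Gaussian couplings, zero field and $\beta>1$.

* The array of overlaps between distinct replicas converges in law to $(\varepsilon_i\varepsilon_jq_{\alpha_i\alpha_j})$. The $\alpha_i$ are drawn from the cascade of the Parisi measure $\mu$, and the $\varepsilon_i$ are independent fair signs [9].
* The measure $\mu$ consists of a nonnegative density, smooth on $[0,Q]$, and an atom at $Q$ [10].
* The density satisfies $P(0)>0$ (see [11] and the references given there).

It remains to pass from the zero-field overlaps to the observables in the field. Let $M(\sigma)=N^{-1/2}\sum_n\sigma_n$. By gauge invariance, the joint law of overlaps and magnetizations is unchanged if $M$ is replaced by $N^{-1/2}\sum_n\xi_n\sigma_n$, with independent fair signs $\xi_n$.

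Given the replicas, the characteristic function of their magnetizations is then
$$\prod_n\cos\Big(N^{-1/2}\sum_it_i\sigma_n^i\Big)=\exp\Big(-\frac12\sum_{i,j}t_it_jq_{ij}\Big)+O(1/N).$$
The magnetizations therefore converge, jointly with the overlaps, to $\varepsilon_im_{\alpha_i}+\sqrt{1-Q}\,g_i$, where the $g_i$ are independent standard Gaussians. The bound $\overline{\langle e^{tM}\rangle}\le e^{t^2/2}$ provides uniform integrability.

Each observable in the field is a zero-field replica average divided by a power of $\langle\cosh hM\rangle\ge1$. Replace this denominator by the empirical mean of $\cosh hM$ over $r$ further replicas. The error is $O(r^{-1/2})$, uniformly in $N$. Now let $N\to\infty$ and then $r\to\infty$, and average over $\varepsilon_i$ and $g_i$. The overlap distributions converge weakly to those described by $R_C$ and $R_-$, and the mean magnetization converges to $m(h)$. ∎
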